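\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Sone}{\mathrm{S}^1}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}[1]{\overline{#1}}
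\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{A short construction of pleasant extensions\\ for three directions in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin showed that every probability-preserving $\bbZ^2$-system has an extension in which all triple linear nonconventional averages in general position are controlled by isotropy factors and two-step pro-nilsystems. We give a short proof of this theorem. A comparison of matrix ranks reduces the problem to one circle-valued cocycle. The iterates of that cocycle almost factorize along a Bohr set, and an elementary stability result for $2$-cocycles then produces explicit Heisenberg nilsystems. The proof uses neither Mackey theory, nor the Conze--Lesigne equations, nor the cohomology of compact groups.
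\end{abstract}

\tableofcontents

\parskip 7pt

\section{Introduction}

The purpose of this paper is to give a new proof of the main theorem of Austin's paper~\cite{AusII}.

By a system we mean a probability-preserving action on a standard Borel space, not necessarily ergodic. Given a $\bbZ^2$-system $(X,\mu,T)$ and $\bp_1,\bp_2,\bp_3\in\bbZ^2$, form the averages
\[A_N(f_1,f_2,f_3):=\frac1N\sum_{n=1}^N\prod_{i=1}^3 f_i\circ T^{n\bp_i},\qquad f_i\in L^\infty(\mu).\]
Factors $\xi_1,\xi_2,\xi_3$ are \textbf{characteristic} for them if replacing every $f_i$ by $\sfE(f_i\,|\,\xi_i)$ always changes $A_N$ by an error that tends to $0$ in $L^2(\mu)$. The directions are in \textbf{general position} if $\mathbf{0},\bp_1,\bp_2,\bp_3$ are distinct and no three of them are collinear. We keep the notation $\zeta_0^{T^{\bv}}$ of~\cite{AusII} for the isotropy factor, which is generated by the $T^{\bv}$-invariant sets.

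For linearly independent directions in $\bbZ^d$, joins of isotropy factors become characteristic after a suitable extension of the system~\cite{Aus10,Host,AusI}. Three directions in the plane obey a linear relation, and Austin discovered that the only further structure forced by this relation is two-step nilpotent.

\begin{thm}[Pleasant extensions; Theorem 1.1 of~\cite{AusII}]\label{thm:main}
Every $\bbZ^2$-system has an extension $(\tilde X,\tilde\mu,\tilde T)$ in which, simultaneously for all $\bp_1,\bp_2,\bp_3$ in general position, the factors
\[\xi_i=\zeta_0^{\tilde T^{\bp_i}}\vee\zeta_0^{\tilde T^{\bp_i-\bp_j}}\vee\zeta_0^{\tilde T^{\bp_i-\bp_k}}\vee\zeta_{\nil,2}^{\tilde T},\qquad\{i,j,k\}=\{1,2,3\},\]
are characteristic for $A_N$. Here $\zeta_{\nil,2}^{\tilde T}$ maps onto an inverse limit of direct integrals of two-step $\bbZ^2$-nilsystems.
\end{thm}

We will obtain it from a statement about Host's box seminorms, which are recalled in Subsection~\ref{subs:box}. Put
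\[\xi^T_{\ba,\bb,\bc}:=\zeta_0^{T^{\ba}}\vee\zeta_0^{T^{\bb}}\vee\zeta_0^{T^{\bc}}\vee\zeta_{\nil,2}^T.\]

\begin{thm}[Box seminorms in three directions]\label{thm:box}
Every $\bbZ^2$-system has an extension $(\tilde X,\tilde\mu,\tilde T)$ such that
\[\sfE(f\,|\,\xi^{\tilde T}_{\ba,\bb,\bc})=0\quad\Longrightarrow\quad\nn{f}_{\ba,\bb,\bc}=0\]
for all pairwise linearly independent $\ba,\bb,\bc\in\bbZ^2$ and all real $f\in L^\infty(\tilde\mu)$.
\end{thm}

The proof in~\cite{AusII}, which is the only earlier one known to us, develops the methods of Conze and Lesigne~\cite{CL} and Furstenberg and Weiss~\cite{FW}. It constructs fibre-normal extensions, identifies the Mackey data of a Furstenberg self-joining, and then factorizes the resulting cocycles exactly, using Moore cohomology in degrees two and three.

Our argument is shorter because it aims only for a correlation on large finite pieces of orbits, and for this an approximate factorization on a set of positive measure is enough. The analysis of Mackey groups is replaced by the rank count in Lemma~\ref{lem:rankone}, and the cohomology by Proposition~\ref{prop:stable}. Apart from textbook ergodic and spectral theory, we quote three things:
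\begin{itemize}
\item the basic properties of box seminorms, including magic extensions for \emph{two independent} directions;
\item Minkowski's theorem on successive minima;
\item the description of orbits on nilmanifolds, which serves only to express our nilpotent factors as direct integrals.
\end{itemize}

Several of the ideas have earlier sources. The energy increment in Section~\ref{sec:reduction} is Austin's construction of sated extensions~\cite{AusI}. Passing from inverse statements on finite boxes to structured extensions is also the strategy of Leng~\cite{Leng}. Lemma~\ref{lem:finite} is the finite-rank module construction of Furstenberg~\cite{Fur} and Zimmer~\cite{Zim}. The regrouping of coordinates in Lemma~\ref{lem:rankone} is modelled on Subsection 4.3 of~\cite{AusII}, and the linear algebra that follows it is familiar in quantum information as monogamy of entanglement. Freezing variables in a transfer function, as in Lemma~\ref{lem:bohr}, adapts a device that Subsection 4.5 of~\cite{AusII} attributes to Host. The r\^ole of $2$-cocycles for three coplanar directions is explained in~\cite{AusII,AusPDE}. Sources for the stability result are given in the appendix.

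Austin applied Theorem~\ref{thm:main} to the norm convergence of certain quadratic averages. That convergence is now a special case of Walsh's theorem~\cite{Walsh}, and we do not return to it.

\textbf{Notation}\quad We write $\bbT=\bbR/\bbZ$, $\|\cdot\|_\bbT$ for the distance to $0$ in $\bbT$, $\e(s)=\exp(2\pi\mathrm{i}s)$, and $\bbD$ for the closed unit disc. A function and its lift to an extension share the same name. Identities between measurable functions hold almost everywhere. \fin

\section{Some preliminary results}

\subsection{Box seminorms}\label{subs:box}

For real $f\in L^\infty(\mu)$, Host's seminorms are given by $\nn{f}_{\bv}:=\|\sfE(f\,|\,\zeta_0^{T^{\bv}})\|_2$ and
\begin{equation}\label{eq:rec}
\nn{f}_{\bv_1,\ldots,\bv_k}^{2^k}:=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\nn{f\cdot(f\circ T^{n\bv_k})}_{\bv_1,\ldots,\bv_{k-1}}^{2^{k-1}}.
\end{equation}

\begin{thm}[Host~\cite{Host}; ergodicity in (3) is from Section 3 of Chu~\cite{Chu}]\label{thm:host}
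\hfill
\begin{enumerate}
\item[(1)] These are seminorms, and they do not depend on the order or the signs of the $\bv_i$.
\item[(2)] If $|f_2|,|f_3|\le1$ then $\limsup_N\|A_N(f_1,f_2,f_3)\|_2\le\nn{f_1}_{\bp_1,\bp_1-\bp_2,\bp_1-\bp_3}$.
\item[(3)] If $\ba,\bb$ is a basis of $\bbZ^2$, then every ergodic $\bbZ^2$-system has an ergodic extension in which $\sfE(g\,|\,\zeta_0^{T^{\ba}}\vee\zeta_0^{T^{\bb}})=0$ implies $\nn{g}_{\ba,\bb}=0$.
\end{enumerate}
\end{thm}

We will use two consequences of the definition. First, $\nn{f}_{\ba,\bb,\bc}^8$ is an iterated limit of averages of integrals of products of translates of $f$. It is therefore unchanged by lifting $f$, and it is the integral of its values over the ergodic components of $\mu$. Second, in Host's construction it is the squared norm of the projection of $f^{\otimes4}$ onto the $(T^{\bc})^{\times4}$-invariant functions, for a measure on $X^4$ that depends only on $\ba$ and $\bb$. So it cannot decrease when $\bc$ is replaced by a nonzero multiple, and by (1) the same holds for $\ba$ and $\bb$.

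\subsection{Direct integrals of nilsystems}

\begin{dfn}[Nil-bundles]
Let $H$ be a connected, simply connected, two-step nilpotent Lie group with a lattice $\Gamma$, and let $\theta\mapsto g_\theta\in\mathrm{Hom}(\bbZ^2,H)$ be a Borel map on a standard Borel space $\Theta$. The action $(\theta,p)\mapsto(\theta,g_\theta(\bk)p)$ on $\Theta\times H/\Gamma$, with any invariant probability measure, is a \textbf{nil-bundle}. We let $\zeta_{\nil,2}^T$ be the join of all factor maps from $(X,\mu,T)$ to nil-bundles.
\end{dfn}

\begin{lem}
The target of $\zeta_{\nil,2}^T$ is an inverse limit of direct integrals of ergodic two-step nilsystems.
\end{lem}

\textbf{Proof}\quad By separability, countably many of these maps generate $\zeta_{\nil,2}^T$. A joining of finitely many nil-bundles is a nil-bundle, so the target is an inverse limit of nil-bundles. It remains to treat one of them.

For any homomorphism $g:\bbZ^2\to H$, the orbit of $\Gamma$ is equidistributed in $L\Gamma/\Gamma\cong L/(L\cap\Gamma)$ for some closed subgroup $L\supseteq g(\bbZ^2)$ in which $L\cap\Gamma$ is cocompact~\cite{Lei}. Only countably many closed subgroups $L$ have $L\cap\Gamma$ cocompact. Indeed, $\Gamma$ has countably many subgroups, the identity component $L^0$ is determined by $L^0\cap\Gamma$, and $L/L^0$ is generated by finitely many (uniquely determined) roots of elements of the image of $L\cap\Gamma$.

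Apply this to $h^{-1}g_\theta h$, where $(\theta,h\Gamma)$ is generic for an ergodic component. That component is then the Haar measure on $\{\theta\}\times hL\Gamma/\Gamma$. Selecting $(\theta,h,L)$ measurably in the component identifies the nil-bundle with a countable disjoint union of product spaces $\Theta_L\times L/(L\cap\Gamma)$. The action fixes the first coordinate and is an ergodic nilrotation action on each fibre, as required. \qed

Our conclusions persist if $\zeta^T_{\nil,2}$ is replaced by a larger factor, such as the maximal pro-nilsystem factor of~\cite{AusII}, since this only strengthens the hypothesis in Theorem~\ref{thm:box}.

\textbf{Example}\quad The following nil-bundles are the only ones we need. Let $H_D=\bbR^D\times\bbR^D\times\bbR$ be the Heisenberg group, with
\[(s,t,r)(s',t',r')=(s+s',t+t',r+r'+s\cdot t'),\]
and let $\Gamma_D=\bbZ^{2D+1}$. Fix a continuous $\chi:\bbR^D\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]^D$ and is supported in $(-\frac12,\frac12)^D$. Then
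\[\Psi((s,t,r)\Gamma_D):=\sum_{k\in\bbZ^D}\chi(t-k)\,\e(r-s\cdot k)\]
is a well-defined continuous function $H_D/\Gamma_D\to\bbD$. Let
\[\Theta_D:=\{(s,t)\in[-D,D]^{2D}:\ s\cdot t=0\}.\]
For $\theta=(s,t)\in\Theta_D$, orthogonality makes $g_\theta(n,m):=(ms,nt,0)$ a homomorphism $\bbR^2\to H_D$. Put $\psi_\theta(n,m):=\Psi(g_\theta(n,m)\Gamma_D)$. Writing $[nt]$ for the nearest lattice point to $nt$, we have
\begin{equation}\label{eq:psi}
\psi_\theta(n,m)=\e(-m\,s\cdot[nt])\qquad\hbox{whenever }|nt-[nt]|_\infty\le\tfrac14.
\end{equation}
\fin

\section{Reduction to an inverse theorem along orbits}\label{sec:reduction}

Suppose that $\bc=\ba+\bb$, and for a bounded function $f$ define
\[M_{N,D}f(x):=\sup\Big|\frac1{(2N+1)^2}\sum_{|n|,|m|\le N}f(T^{n\ba+m\bc}x)\,u(n+m)\,v(m)\,w(n)\,\psi_\theta(n,m)\Big|,\]
where the supremum is over all $u,v,w:\bbZ\to\bbD$ and $\theta\in\Theta_D$. As functions of $n\ba+m\bc$, the terms $u(n+m)$, $v(m)$ and $w(n)$ are invariant under $\bb$, $\ba$ and $\bc$ respectively.

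\begin{prop}[Inverse theorem along orbits]\label{prop:inverse}
Let $\ba,\bb$ be linearly independent and $\bc=\ba+\bb$. If $\nn{f}_{\ba,\bb,\bc}>0$, then $\limsup_{N}\int M_{N,D}f\dd\mu>0$ for some $D$.
\end{prop}

This will be proved in Section~\ref{sec:inverse}. Here we deduce the two theorems from it.

\begin{cor}\label{cor:joining}
If $\ba,\bb,\bc$ are pairwise linearly independent and $\nn{f}_{\ba,\bb,\bc}>0$, then $\sfE(f\,|\,\xi^{T'}_{\ba,\bb,\bc})\ne0$ in some extension $(X',\mu',T')$.
\end{cor}

\textbf{Proof}\quad Choose nonzero integer multiples $\ba',\bb',\bc'$ of $\ba,\bb,\bc$ with $\bc'=\ba'+\bb'$. Then $\nn{f}_{\ba',\bb',\bc'}>0$. Let $D$ and $M_{N,D}$ be as in Proposition~\ref{prop:inverse} for this new triple, and define linear forms $n,m:\bbZ^2\to\bbQ$ by $\bk=n(\bk)\ba'+m(\bk)\bc'$.

Let $\Omega_{\bv}$ be the shift on the set of $\bv$-periodic functions $\bbZ^2\to\bbD$. Consider the compact metrizable $\bbZ^2$-space
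\[\Omega:=\Omega_{\bb}\times\Omega_{\ba}\times\Omega_{\bc}\times(\Theta_D\times H_D/\Gamma_D),\]
where $\bk$ acts on the last factor through $g_\theta(n(\bk),m(\bk))$. Let $h\in C(\Omega)$ be the product of $\Psi$ with the values at $\mathbf{0}$ of the first three coordinates.

For each $N$ and $x$, choose $u,v,w,\theta$ so that the average defining $M_{N,D}f(x)$ has real part at least $M_{N,D}f(x)-1/N$. Taking the first suitable member of a countable dense set makes this choice measurable in $x$. Extend $u,v,w$ by zero to $\bbQ$, and put
\[\iota_N(x):=(u\circ(n+m),\ v\circ m,\ w\circ n,\ \theta,\ \Gamma_D)\in\Omega.\]
Let $\mu_N$ be the average of the translates of $(\id,\iota_N)_\#\mu$ over the F\o lner set $I_N:=\{\bk:|n(\bk)|,|m(\bk)|\le N\}$. Only those $\bk$ with $n(\bk),m(\bk)\in\bbZ$ contribute to $\int f\otimes h\dd\mu_N$, so
\[\mathrm{Re}\int f\otimes h\dd\mu_N\ge\frac{(2N+1)^2}{|I_N|}\Big(\int M_{N,D}f\dd\mu-\frac1N\Big).\]
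Since $|I_N|=O(N^2)$, this has a positive lower bound along a subsequence.

Every $\mu_N$ has first marginal $\mu$. Hence a further subsequence converges, when tested against products of members of $L^1(\mu)$ and $C(\Omega)$, to an invariant measure $\mu'$ on $X\times\Omega$ with first marginal $\mu$. In this extension $h$ is $\xi^{T'}_{\ba,\bb,\bc}$-measurable and $\int f\otimes h\dd\mu'\ne0$. \qed

\textbf{Proof of Theorem~\ref{thm:box}}\quad We build a tower of extensions $X=X_0\leftarrow X_1\leftarrow\cdots$, fixing a countable dense subset of $L^2(X_j)$ when $X_j$ is constructed. Arrange that every pair consisting of one of these functions $f$ and a triple $(\ba,\bb,\bc)$ is treated at infinitely many later stages. If it is treated at stage $j$, choose $X_{j+1}$ so that $\|\sfE(f\,|\,\xi^{T_{j+1}}_{\ba,\bb,\bc})\|_2$ is within $2^{-j}$ of its supremum over all extensions of $X_j$.

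Let $\tilde X$ be the inverse limit, and let $X'$ be any extension of $\tilde X$. The factors $\xi_{\ba,\bb,\bc}$ increase under extension, and $X'$ extends every $X_j$. Therefore
\[\|\sfE(f\,|\,\xi^{T'}_{\ba,\bb,\bc})\|_2\le\|\sfE(f\,|\,\xi^{\tilde T}_{\ba,\bb,\bc})\|_2\]
for all the chosen functions, and by density for all $f\in L^2(\tilde\mu)$. If the right-hand side vanishes, Corollary~\ref{cor:joining} gives $\nn{f}_{\ba,\bb,\bc}=0$. \qed

\textbf{Proof of Theorem~\ref{thm:main}}\quad Take the extension from Theorem~\ref{thm:box}. We may assume the $f_i$ are real. General position makes $\bp_i$, $\bp_i-\bp_j$, $\bp_i-\bp_k$ pairwise linearly independent, so $f_i-\sfE(f_i\,|\,\xi_i)$ has seminorm zero for this triple. By Theorem~\ref{thm:host}(2) we may replace the $f_i$ by their conditional expectations one at a time. \qed

\section{Proof of the inverse theorem}\label{sec:inverse}

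\subsection{Overview and first reductions}

Restricting the action to $\bbZ\ba+\bbZ\bb$, we may assume that $\ba,\bb$ is a basis of $\bbZ^2$. Suppose for a contradiction that $|f|\le1$ and $\nn{f}_{\ba,\bb,\bc}>0$, but that $\int M_{N,D}f\dd\mu\to0$ for every $D$. Fix $N_j\to\infty$ such that $M_{N_j,D}f\to0$ almost everywhere for every $D$. This convergence and the positivity of the seminorm both hold for some ergodic component, and both survive extension. We may therefore assume that $X$ is ergodic and has the property in Theorem~\ref{thm:host}(3).

Call a bounded function $g$, on $X$ or on an extension of $X$, \textbf{negligible} if $\int M_{N_j,D}\,g\to0$ for every $D$. Thus $f$ is negligible. The negligible functions form a $T$-invariant vector space and remain negligible when lifted. A bounded $L^1$-limit of negligible functions is negligible, because $\int M_{N,D}\,g\le\|g\|_1$. Finally, negligibility is preserved under multiplication by any bounded $(\zeta_0^{T^{\ba}}\vee\zeta_0^{T^{\bb}})$-measurable function: a $T^{\bb}$-invariant multiplier is absorbed by $u$, a $T^{\ba}$-invariant one by $v$, and the general case follows by approximation. Using only these operations we will make from $f$ a function that is not negligible.

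Let $Y$ and $Z$ be the targets of $\zeta_0^{T^{\bb}}$ and $\zeta_0^{T^{\ba}}$. They are independent, since the $T^{\ba}$-ergodic averages of a $T^{\bb}$-invariant function converge to a constant. Write $S$ for $T^{\bc}$, for the transformations it induces on $Y$ and $Z$, and for products of these. We then have a factor map
\begin{equation}\label{eq:product}
\pi:X\to Y\times Z,\qquad\pi\circ T^{\ba}=(S\times\id)\circ\pi,\quad\pi\circ T^{\bb}=(\id\times S)\circ\pi,
\end{equation}
where $Y\times Z$ carries the product measure. The measures on $Y$, $Z$ and their products will all be called $\nu$.

A point $(y,y',z,z')\in Y^2\times Z^2$ has four \textbf{corners}, which we number as
\[q_0=(y,z),\qquad q_1=(y,z'),\qquad q_2=(y',z),\qquad q_3=(y',z').\]
For a scalar- or matrix-valued function $h$ on $Y\times Z$ we set
\[\square h:=h(q_0)\otimes\ol{h(q_1)}\otimes\ol{h(q_2)}\otimes h(q_3).\]

\subsection{A cocycle of finite rank}

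\begin{lem}\label{lem:finite}
There are $r\ge1$ and bounded measurable maps
\[F:X\to\bbC^r,\qquad\sigma:Y\times Z\to\mathrm{U}(r),\qquad\phi:Y^2\times Z^2\to(\bbC^r)^{\otimes4}\]
such that the coordinates of $F$ are negligible,
\[F\circ S=\sigma F,\qquad\phi\circ S=(\square\sigma)\phi,\]
and $p_0:=\sfE(FF^*\,|\,\pi)$ is an orthogonal projection with $(p_0(q_0)\otimes I)\phi\not\equiv0$.
\end{lem}

\textbf{Proof}\quad Disintegrate $\mu=\int\mu_q\dd\nu(q)$ over $\pi$, and give $X^4$ the $S$-invariant measure
\[\mu^\square:=\int_{Y^2\times Z^2}\mu_{q_0}\otimes\mu_{q_1}\otimes\mu_{q_2}\otimes\mu_{q_3}\dd\nu.\]
For real bounded $g$ we have $\nn{g}_{\ba,\bb}^4=\nn{\sfE(g\,|\,\pi)}_{\ba,\bb}^4=\int\square\sfE(g\,|\,\pi)\dd\nu$. The first equality is Theorem~\ref{thm:host}(3), and the second follows from~(\ref{eq:rec}) because $S$ is ergodic on each of $Y$ and $Z$. Hence
\[0<\nn{f}_{\ba,\bb,\bc}^8=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int f^{\otimes4}\cdot(f^{\otimes4}\circ S^n)\dd\mu^\square=\|\Phi\|_2^2,\]
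where $\Phi$ is the limit in $L^2(\mu^\square)$ of the ergodic averages of $f^{\otimes4}$. This function is real, $S$-invariant and bounded by $1$.

Given $q_0=q$, the coordinate $x_0$ is independent of $\hat x=(x_1,x_2,x_3)$. Let $\lambda_q$ be the conditional law of $\hat x$, and let $K_q:L^2(\lambda_q)\to L^2(\mu_q)$ be the operator with kernel $\Phi(x_0,\hat x)$. Let $E_q$ be the span of the eigenfunctions of $K_qK_q^*$ with eigenvalue at least $1/r$. Then $\dim E_q\le r$, since $\tr K_qK_q^*\le1$.

Choose real orthonormal bases of the spaces $E_q$ measurably in $q$, and pad them with zeros to obtain $F=(F_1,\ldots,F_r)$. Then $p_0$ is a diagonal projection. Composition with $S$ maps $E_{Sq}$ isometrically onto $E_q$, so $F\circ S=\sigma F$ for a real orthogonal matrix $\sigma(q)$, which we take to be the identity on the padding.

Each $F_i$ has the form
\[F_i(x_0)=\int\Phi(x_0,\hat x)h_q(\hat x)\dd\lambda_q(\hat x),\qquad q=\pi(x_0),\quad\|h_q\|_{L^2(\lambda_q)}\le\sqrt r,\]
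and so is bounded. If $\Phi$ is replaced here by $f^{\otimes4}\circ S^n$, the result is $f\circ S^n$ times a bounded function of $q$, which is negligible. Averaging over $n$ and taking the $L^2$-limit shows that $F_i$ is negligible.

Finally, let
\[\phi:=\sfE\big(\Phi\cdot F(x_0)\otimes F(x_1)\otimes F(x_2)\otimes F(x_3)\,\big|\,y,y',z,z'\big).\]
Then $\phi\circ S=(\square\sigma)\phi$ and $(p_0(q_0)\otimes I)\phi=\phi$. The entries of $\phi$ are the coefficients of the fibrewise projection of $\Phi$ onto $E_{q_0}\otimes\cdots\otimes E_{q_3}$. As $r\to\infty$, the projection of $\Phi$ in the variable $x_0$ alone converges to $\Phi$, by the definition of $E_q$. The same is true in the other three variables, because $\Phi$ is invariant under the symmetries of $\mu^\square$ that exchange $y$ with $y'$ and $z$ with $z'$. So $\phi\not\equiv0$ for large $r$. \qed

\subsection{Reduction to rank one}

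In the next step we enlarge $Y$ and $Z$. They may cease to be ergodic, but from now on only the structure in~(\ref{eq:product}) will be used.

\begin{lem}\label{lem:rankone}
After extending $X$, $Y$ and $Z$ in a way that preserves~(\ref{eq:product}), there are a negligible function $G$, a set $A\subseteq Y\times Z$, and maps $\tau:Y\times Z\to\Sone$ and $\omega:Y^2\times Z^2\to\Sone\cup\{0\}$ such that
\[G\circ S=\tau G,\qquad\sfE(|G|^2\,|\,\pi)=1_A,\qquad\omega\circ S=(\square\tau)\omega,\]
and such that $\omega\not\equiv0$ and $\omega$ vanishes unless $q_0\in A$.
\end{lem}

\textbf{Proof}\quad\textbf{Step 1}\quad Given extensions of $\bbZ$-systems $\tilde Y\to Y$ and $\tilde Z\to Z$, call an $r\times r$ matrix function $R$ on $\tilde Y\times\tilde Z$ \textbf{equivariant} if $R\circ S=\sigma R\sigma^*$. For an equivariant orthogonal projection $p\le p_0$, put
\[\phi_p(y,y',z,z'):=(p(y,z)\otimes I)\,\phi(y,y',z,z'),\]
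where $(y,z)\in\tilde Y\times\tilde Z$ and, independently, $(y',z')\in Y\times Z$. It satisfies $\phi_p\circ S=(\square\sigma)\phi_p$.

Among all choices of $\tilde Y$, $\tilde Z$ and $p$ with $\phi_p\not\equiv0$, take one that minimizes $k:=\operatorname{ess\,sup}\rk p$. There is at least one such choice, namely $p_0$. Let $A$ be the invariant set of those $(y,z)$ for which $\phi_p(y,\cdot,z,\cdot)\not\equiv0$, and replace $p$ by $1_Ap$. Then $\rk p=k$ on $A$, for otherwise we could restrict $p$ to the part of $A$ where its rank is smaller.

We claim that, over any further extensions of $\tilde Y$ and $\tilde Z$,
\begin{equation}\label{eq:schur}
\hbox{every equivariant $R$ with $R=pRp$ is pointwise a scalar multiple of $p$.}
\end{equation}
It suffices to treat Hermitian $R$. Suppose that the claim fails on a set $A'$ of positive measure. This set is invariant and lies over $A$. On $A'$ let $p'$ be the projection onto the top eigenspace of $R$ within the range of $p$, and let $p'':=p-p'$. Off $A'$ let both be zero. These are equivariant projections of rank less than $k$, and $\phi_{p'}+\phi_{p''}=1_{A'}\phi_p\not\equiv0$. This contradicts the minimality of $k$.

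\quad\textbf{Step 2}\quad We show that $k=1$. Number the four tensor factors of $(\bbC^r)^{\otimes4}$ by their corners. For $J\subseteq\{0,1,2,3\}$, let $\rho_J$ be the partial trace of $\phi_p\phi_p^*$ over the factors outside $J$. If $\phi_p$ is written as a matrix $C$ with rows indexed by the factors in $J$, then $\rho_J=CC^*$ and $\rho_{J^{\mathrm c}}=\ol{C^*C}$. Hence
\begin{equation}\label{eq:schmidt}
\rk\rho_J=\rk\rho_{J^{\mathrm c}}.
\end{equation}

Corners $1$ and $3$ do not involve $z$, so we can absorb them into an extension of $\tilde Y$. Let $\Sigma:=\ol{\sigma(y,z')}\otimes\sigma(y',z')$, and let $\hat Y:=\tilde Y\times Y\times Z\times\mathrm{U}(r^2)$, with the product of $\nu$ and Haar measure and with the transformation
\[S(y,y',z',g):=(Sy,Sy',Sz',\Sigma g).\]
On $\hat Y\times\tilde Z$ consider $(I\otimes g^*)\rho_{013}(I\otimes g)$. Composing it with $S$ conjugates it by $\sigma(y,z)\otimes I$. Thus, when it is viewed as an $r^2\times r^2$ array of $r\times r$ blocks, each block $R$ is equivariant, and also $R=pRp$. By~(\ref{eq:schur}), $\rho_{013}$ is the tensor product of $p$ with some matrix. Tracing out factor $0$ identifies that matrix:
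\[\rho_{013}=k^{-1}p\otimes\rho_{13}.\]

Corners $2$ and $3$ do not involve $y$, so the same argument with an extension of $\tilde Z$ gives $\rho_{023}=k^{-1}p\otimes\rho_{23}$. Tracing out factor $3$ gives $\rho_{02}=k^{-1}p\otimes\rho_2$. At almost every point where $\phi_p\ne0$, these identities and~(\ref{eq:schmidt}) yield
\[0<\rk\rho_2=\rk\rho_{013}=k\rk\rho_{13}=k\rk\rho_{02}=k^2\rk\rho_2.\]
Therefore $k=1$.

\quad\textbf{Step 3}\quad Write $p=\ell\ell^*$ for a measurable vector $\ell$ with $|\ell|=1_A$. By equivariance, $\ell\circ S=\ol\tau\sigma\ell$ for some $\Sone$-valued $\tau$. Replace $X$ by its relatively independent joining with $\tilde Y\times\tilde Z$ over $Y\times Z$, where $\bbZ^2$ acts on $\tilde Y\times\tilde Z$ as in~(\ref{eq:product}). Then $G:=\ell^*F$ is negligible, $G\circ S=\tau G$, and the conditional expectation of $|G|^2$ on $\tilde Y\times\tilde Z$ is $\ell^*p_0\ell=1_A$.

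To construct $\omega$, write $(\ell^*\otimes I)\phi\not\equiv0$ as an $r\times r^2$ matrix $\omega_0$ with rows indexed by factor $2$. Then
\[\omega_0\circ S=\tau(y,z)\,\ol{\sigma(y',z)}\,\omega_0\,\Sigma^{\top}.\]
For $y,\tilde y\in\tilde Y$ and $z,\tilde z\in\tilde Z$, define
\begin{align*}
\omega_1(y,y',z,\tilde z)&:=\int\omega_0(y,y',z,z')\,\omega_0(y,y',\tilde z,z')^*\dd\nu(z'),\\
\omega(y,\tilde y,z,\tilde z)&:=\int\tr\big(\omega_1(y,y',z,\tilde z)\,\omega_1(\tilde y,y',z,\tilde z)^*\big)\dd\nu(y').
\end{align*}
With $(y,y')$ fixed in the first line and $(z,\tilde z)$ fixed in the second, each line passes from the kernel of an operator $K$ to that of $KK^*$. Hence $\omega\not\equiv0$. Under composition with $S$, the matrix $\Sigma$ cancels in the first line and the remaining copies of $\sigma$ cancel in the second, leaving $\omega\circ S=(\square\tau)\omega$. Clearly $\omega$ vanishes unless $(y,z)\in A$. Since $|\omega|$ is invariant, we may divide by it where it is nonzero. Finally, rename $\tilde Y,\tilde Z$ as $Y,Z$. \qed

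\subsection{Approximate factorization along a Bohr set}

A \textbf{Bohr set} is a set of the form
\[B(t,\gamma):=\{n\in\bbZ:\ |nt-[nt]|_\infty\le\gamma\},\qquad t\in[0,1]^D,\ \gamma>0.\]
By adding a coordinate we may, and always will, assume that $t_1=1$. Call a vector \textbf{almost periodic} for a unitary operator $\mathcal U$ if it lies in the closed span of the eigenvectors. For such a vector $h$ and any $\delta>0$, we have $\|\mathcal U^nh-h\|<\delta$ for all $n$ in some Bohr set. A finite intersection of Bohr sets contains a Bohr set.

Let $\tau^{(n)}$ be the cocycle over $S$ generated by $\tau$, so that $G\circ S^n=\tau^{(n)}G$.

\begin{lem}\label{lem:bohr}
Let $0<\eps<1$. After multiplying $G$ by an $\Sone$-valued function on $Y\times Z$, and changing $\tau$ accordingly, there are sets $U\subseteq Y$ and $V\subseteq Z$ of positive measure and a Bohr set $B$ such that:
\begin{enumerate}
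\item[(1)] $A$ has relative measure at least $1-\eps$ in $U\times V$;
\item[(2)] $\nu(U\triangle S^nU)\le\eps\nu(U)$ and $\nu(V\triangle S^nV)\le\eps\nu(V)$ for every $n\in B$;
\item[(3)] for every $n\in B$ there are $u_n:Y\to\Sone$ and $v_n:Z\to\Sone$ such that $|\tau^{(n)}-u_n\otimes v_n|$ has mean at most $9\eps$ on $U\times V$.
\end{enumerate}
\end{lem}

\textbf{Proof}\quad We begin with a general remark. Suppose that $q\mapsto h_q$ is a bounded measurable map from a $\bbZ$-system to a separable Hilbert space, and that $\mathcal Uh_{Sq}=h_q$. Then almost every $h_q$ is almost periodic. Indeed, the positive operator $\int\langle\,\cdot\,,h_q\rangle h_q\dd q$ is compact and commutes with $\mathcal U$, and almost every $h_q$ is orthogonal to its kernel.

For $q=(y_0,z_0)$, let $b_q(y,z):=\omega(y,y_0,z,z_0)$. Then
\[b_{Sq}(Sy,Sz)=\tau(y,z)\,\ol{\tau(y,z_0)}\,\ol{\tau(y_0,z)}\,\tau(y_0,z_0)\,b_q(y,z).\]
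The operation $\square$ removes $\Sone$-valued factors that depend on only one of $y$ and $z$. So, with $\mathcal Uh:=\ol{\square\tau}\cdot(h\circ S)$ on $L^2(Y^2\times Z^2)$, we have
\[\mathcal U(\square b_{Sq})=\square b_q\qquad\hbox{and}\qquad|b_{Sq}|\circ S=|b_q|.\]
By the remark we can fix $q$ such that $b_q\not\equiv0$, the function $h:=\square b_q$ is almost periodic for $\mathcal U$, and $|b_q|$ is almost periodic for $S$ and is the indicator of a subset $A'$ of $A$.

Let $\mathcal K_Y$ and $\mathcal K_Z$ be the $\sigma$-algebras generated by the eigenfunctions of $Y$ and $Z$. The almost periodic functions on $Y\times Z$ are those measurable for $\mathcal K_Y\otimes\mathcal K_Z$; this does not require ergodicity. Approximating $A'$ by finite disjoint unions of rectangles, we find $U\in\mathcal K_Y$ and $V\in\mathcal K_Z$ of positive measure such that $A'$ has relative measure at least $1-\eps$ in $U\times V$. This gives (1). Since $1_U$ and $1_V$ are almost periodic, (2) holds on some Bohr set.

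Let $b$ equal $b_q$ on $A'$ and $1$ elsewhere. Replace $G$ by $\ol bG$ and $\tau$ by $\tau\cdot b\cdot\ol{b\circ S}$, keeping $\mathcal U$ as it is. For the new cocycle, $\square\tau^{(n)}=h\cdot\ol{\mathcal U^nh}$ wherever the right-hand side is nonzero. Both $|h|$ and $|\mathcal U^nh|$ take values in $\{0,1\}$, so
\[|\square\tau^{(n)}-1|\le2|\mathcal U^nh-h|+2\cdot1_{\{h=0\}}.\]
The set $\{h=0\}$ has relative measure at most $4\eps$ in $U^2\times V^2$. Hence, for all $n$ in a smaller Bohr set $B$, the left-hand side has mean at most $9\eps$ on $U^2\times V^2$. For each such $n$, fix $(y',z')$ for which its mean over $(y,z)\in U\times V$ is at most $9\eps$. Then (3) holds with $u_n(y):=\tau^{(n)}(y,z')$ and $v_n(z):=\tau^{(n)}(y',z)\ol{\tau^{(n)}(y',z')}$. \qed

\subsection{Completion of the proof}

The functions $u_n$ will satisfy the cocycle equation up to constants and small errors. The next proposition describes those constants, and is proved in Appendix~\ref{app:stable}. For $\alpha:\bbZ\to\bbT$ and $\kappa:\bbZ^2\to\bbT$ we use the usual coboundaries
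\begin{align*}
d\alpha(n,m)&:=\alpha(n)+\alpha(m)-\alpha(n+m),\\
d\kappa(n,m,k)&:=\kappa(m,k)-\kappa(n+m,k)+\kappa(n,m+k)-\kappa(n,m).
\end{align*}

\begin{prop}[Approximate $2$-cocycles on Bohr sets]\label{prop:stable}
Let $t\in[0,1]^D$ with $t_1=1$, let $0<\delta<1/5$, and let $0<\gamma\le\delta/D$. Suppose that $\|d\kappa\|_\bbT\le\delta$ on $B(t,2\gamma)^3$. Then for every $N\ge1$ there are a set $P\subseteq B(t,\gamma)\cap[-N,N]$ with $|P|\ge(2D^2)^{-D}\gamma^{D-1}N$, a function $\alpha:\bbZ\to\bbT$, and a vector $s$ with $(s,t)\in\Theta_D$, such that
\[\|\kappa(n,m)-d\alpha(n,m)-m\,s\cdot[nt]\|_\bbT\le11\delta\qquad\hbox{for all }n,m\in P.\]
\end{prop}

\textbf{Proof of Proposition~\ref{prop:inverse}}\quad Apply Lemma~\ref{lem:bohr} with $\eps$ a sufficiently small absolute constant. The modified function $G$ is still negligible and still satisfies $\sfE(|G|^2\,|\,\pi)=1_A$.

For $g,g':Y\times Z\to\bbD$, write $g\approx g'$ if $|g-g'|$ has mean $O(\eps)$ on $U\times V$. All implied constants here are absolute. By Lemma~\ref{lem:bohr}(2), this relation survives composition with $S^n\times S^n$ or with $S^n\times\id$ when $n\in B$.

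If $n,m,n+m\in B$, then the identity $\tau^{(n+m)}=\tau^{(n)}\cdot(\tau^{(m)}\circ S^n)$ gives
\[\big(u_n\,(u_m\circ S^n)\,\ol{u_{n+m}}\big)\otimes\big(v_n\,(v_m\circ S^n)\,\ol{v_{n+m}}\big)\approx1.\]
Fixing a suitable $z\in V$, we obtain $\kappa(n,m)\in\bbT$ such that
\begin{equation}\label{eq:proj}
u_n\,(u_m\circ S^n)\approx\e(\kappa(n,m))\,u_{n+m}.
\end{equation}
Set $\kappa:=0$ at all other pairs. Choose $D$, $t$ and $\gamma\le\eps/D$ with $B(t,6\gamma)\subseteq B$. For $n,m,k\in B(t,2\gamma)$, we can use~(\ref{eq:proj}) to simplify $u_n\,(u_m\circ S^n)\,(u_k\circ S^{n+m})$ in two ways. Both results are constant multiples of $u_{n+m+k}$, and comparing the constants gives $\|d\kappa(n,m,k)\|_\bbT=O(\eps)$.

So Proposition~\ref{prop:stable} applies with $\delta$ an absolute multiple of $\eps$. Given $N$, let $P$, $\alpha$ and $\theta=(s,t)$ be as provided there. Replace $u_n$ by $\e(-\alpha(n))u_n$ and $v_n$ by $\e(\alpha(n))v_n$, which leaves $u_n\otimes v_n$ unchanged. By~(\ref{eq:psi}) and~(\ref{eq:proj}), for all $n,m\in P$ we now have
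\[\tau^{(m)}(S^ny,z)\approx u_m(S^ny)\,v_m(z)\approx u_{n+m}(y)\,\ol{u_n(y)}\,v_m(z)\,\ol{\psi_\theta(n,m)}.\]
Also $1_A(S^ny,z)\approx1$, by Lemma~\ref{lem:bohr}(1). Writing $(y,z)=\pi(x)$, we have $G(T^{n\ba+m\bc}x)=\tau^{(m)}(S^ny,z)\,G(T^{n\ba}x)$. Therefore
\begin{align*}
&\int_{\pi^{-1}(U\times V)}G(T^{n\ba+m\bc}x)\cdot\ol{u_{n+m}(y)}\cdot\ol{v_m(z)}\cdot\big(u_n(y)\ol{G(T^{n\ba}x)}\big)\cdot\psi_\theta(n,m)\dd\mu(x)\\
&\qquad=\int_{U\times V}1_A(S^ny,z)\,\tau^{(m)}(S^ny,z)\,\ol{u_{n+m}(y)}\,\ol{v_m(z)}\,u_n(y)\,\psi_\theta(n,m)\dd\nu\\
&\qquad=(1+O(\eps))\,\nu(U\times V).
\end{align*}
The real part of this is at least $\frac12\nu(U\times V)$. Sum over $n,m\in P$. For fixed $x$, the sum of the first integrand has the form that appears in $M_{N,D}G(x)$, with the cutoffs $1_P(m)$ and $1_P(n)$ included in $v$ and $w$, and with $|w|\le\|G\|_\infty$. Hence
\[\|G\|_\infty\int M_{N,D}G\dd\mu\ge\frac{|P|^2}{2(2N+1)^2}\,\nu(U\times V).\]
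Since $D$, $\gamma$, $U$ and $V$ do not depend on $N$, the right-hand side is bounded away from zero. This contradicts the negligibility of $G$. \qed

\section{Closing remarks}

The proof gives a little more than Theorem~\ref{thm:main}. Host's bound in Theorem~\ref{thm:host}(2) holds along any sequence of intervals with lengths tending to infinity, so the same factors are characteristic for such uniform averages. Moreover, $\zeta_{\nil,2}$ may be replaced by the join of the Heisenberg nil-bundles that occur in Corollary~\ref{cor:joining}.

The restriction to three directions enters through~(\ref{eq:product}): two of the directions give a product system, and the third acts on it diagonally. We have no substitute for this product structure when there are four or more directions. The argument is also not quantitative, since it gives no bound on $r$, $D$ or $\nu(U\times V)^{-1}$ in terms of $\nn{f}_{\ba,\bb,\bc}$.

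\appendix

\section{Approximate cocycles on Bohr sets}\label{app:stable}

We smooth $\kappa$ until its defect is small enough to be summed over all the unit squares of a lattice box, and then integrate it along staircase paths. Correcting a small cocycle by averaging is a classical method; see Kazhdan~\cite{Kaz}, and Eisner and Tao~\cite{ET} for its use with uniformity norms. Lattice coordinates on a Bohr set, and the passage from locally bilinear phases to the Heisenberg group, are used by Green and Tao in~\cite{GT1}. They also solve a local cocycle equation on a Bohr set in Section 9 of~\cite{GT2}.

\textbf{Proof of Proposition~\ref{prop:stable}}\quad\textbf{Step 1: coordinates.}\quad Give $\bbR^D$ the norm
\[\|k\|:=\max\{|k_1|/N,\ |k-k_1t|_\infty/\gamma\}.\]
Its unit ball has volume $2^DN\gamma^{D-1}$. Minkowski's second theorem~\cite[Chapter VIII]{Cas} provides linearly independent $e_1,\ldots,e_D\in\bbZ^D$ such that $\prod_i\|e_i\|$ is at most $2^D$ divided by this volume. Put $L_i:=\lceil1/(D\|e_i\|)\rceil$, and let
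\[Q:=\Big\{\sum_ia_ie_i:\ 0\le a_i<L_i\Big\},\qquad Q':=\Big\{\sum_ia_ie_i:\ 0\le a_i<\frac{L_i}{2D}\Big\},\]
where the $a_i$ are integers. Then $Q$ lies in the unit ball, $Q+Q$ has diameter at most $2$, $Q'+Q'\subseteq Q$, and $Q'$ has at least $(2D^2)^{-D}\gamma^{D-1}N$ elements.

Every $k\in Q$ satisfies $k_1\in B(t,\gamma)\cap[-N,N]$ and $k=[k_1t]$. In particular $k\mapsto k_1$ is injective on $Q$. Let $P$ be the image of $Q'$. We regard $\kappa$ as a function on $\bbZ^D\times\bbZ^D$ through first coordinates. For $k=\sum_ia_ie_i\in Q$ we write $\langle k\rangle:=\sum_ia_i/L_i$, so that $\langle k\rangle<1/2$ on $Q'$.

\quad\textbf{Step 2: smoothing.}\quad In this step we use homogeneous notation. Thus $\kappa(x_0,x_1,x_2):=\kappa(x_1-x_0,x_2-x_1)$, and $d$ is the alternating sum over omitted arguments. On quadruples of diameter at most $2$, the function $d\kappa$ has a unique real lift $\eta$ with $|\eta|\le\delta$, and $\eta$ is translation-invariant. On quintuples of diameter at most $2$, the value of $d\eta$ is an integer of size at most $5\delta<1$, so $d\eta=0$.

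Extend $\eta$ multilinearly to signed measures, and write $\bar x$ for the uniform probability measure on $x+Q$. For points in a common translate of $Q$, define
\[\lambda_1(x_0,x_1,x_2):=\eta(x_0,x_1,x_2,\bar x_2),\qquad\lambda_2(x_0,x_1,x_2):=\eta(x_0,x_1,\bar x_1,\bar x_2-\bar x_1).\]
These are translation-invariant, with $|\lambda_1|\le\delta$ and $|\lambda_2|\le2\delta$. Evaluate the identity $d\eta=0$ at $(x_0,x_1,x_2,x_3,\bar x_3)$ and at $(x_0,x_1,x_2,\bar x_2,\bar x_3-\bar x_2)$. In the second case the term that omits the last argument vanishes, because that argument has total mass zero. We obtain
\begin{align*}
(\eta+d\lambda_1)(x_0,x_1,x_2,x_3)&=\eta(x_0,x_1,x_2,\bar x_3-\bar x_2)\\
&=d\lambda_2(x_0,x_1,x_2,x_3)+\eta(x_0,x_1,\bar x_2-\bar x_1,\bar x_3-\bar x_2).
\end{align*}

Let $\kappa':=\kappa+\lambda_1-\lambda_2$, so that $\|\kappa'-\kappa\|_\bbT\le3\delta$. Translation by $k\in Q$ moves the measure $\bar x$ by at most $2\langle k\rangle$ in $\ell^1$. Back in inhomogeneous notation, this shows that
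\begin{equation}\label{eq:smooth}
\|d\kappa'(j,k,l)\|_\bbT\le4\delta\langle k\rangle\langle l\rangle\qquad\hbox{whenever }j,k,l,\ j+k+l\in Q.
\end{equation}
Taking $k=0$ shows that $\kappa'(0,l)=\kappa'(0,0)=\kappa'(j,0)$ for all $j,l\in Q$. Constants are coboundaries, so we may subtract one from both $\kappa$ and $\kappa'$ and assume that this common value is $0$.

\quad\textbf{Step 3: integration.}\quad Choose an antisymmetric real bilinear form $\beta$ on $\bbR^D$ such that
\[2\beta(e_i,e_j)=\kappa'(e_i,e_j)-\kappa'(e_j,e_i)\pmod1\]
whenever $i\ne j$ and $e_i,e_j\in Q$. Subtracting an integral antisymmetric form, we may assume that its matrix in the \emph{standard} basis has entries in $[-\frac12,\frac12]$.

Let $Q_i$ be the set of points of $Q$ that involve only $e_1,\ldots,e_i$. Every nonzero point of $Q$ is uniquely of the form $k+e_i$ with $k\in Q_i$. So we may define $\alpha_0:Q\to\bbT$ by $\alpha_0(0):=0$ and
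\[\alpha_0(k+e_i):=\alpha_0(k)-(\kappa'-\beta)(k,e_i)\qquad(k,\ k+e_i\in Q_i).\]
In particular $\alpha_0(e_i)=0$. Put $\kappa'':=\kappa'-\beta-d\alpha_0$. Then $d\kappa''=d\kappa'$, and wherever the terms are defined we have
\[\kappa''(k,0)=0,\qquad\kappa''(e_i,e_j)=\kappa''(e_j,e_i),\qquad\kappa''(k,e_i)=0\ \hbox{ for }k\in Q_i.\]

If $i<j$, $k\in Q_j$ and $k+e_i+e_j\in Q$, these relations give
\[\kappa''(k+e_j,e_i)-\kappa''(k,e_i)=d\kappa''(k,e_i,e_j)-d\kappa''(k,e_j,e_i).\]
By~(\ref{eq:smooth}) this has size at most $8\delta/(L_iL_j)$. Any point of $Q$ is reached from $Q_i$ by adding vectors $e_j$ with $j>i$, in nondecreasing order of $j$. Summing along this path gives
\[\|\kappa''(k,e_i)\|_\bbT\le8\delta\langle k\rangle/L_i\qquad\hbox{whenever }k,\ k+e_i\in Q.\]

Next, for $k,l,l+e_i\in Q'$ we have
\[\kappa''(k,l+e_i)-\kappa''(k,l)=\kappa''(k+l,e_i)-\kappa''(l,e_i)+d\kappa''(k,l,e_i),\]
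and this has size at most $(8+4+2)\delta/L_i$. Summing along a monotone path from $0$ to $l$ gives $\|\kappa''(k,l)\|_\bbT\le14\delta\langle l\rangle\le7\delta$. Thus
\begin{equation}\label{eq:bilinear}
\|\kappa-\beta-d\alpha_0\|_\bbT\le10\delta\qquad\hbox{on }Q'\times Q'.
\end{equation}

\quad\textbf{Step 4: the bilinear term.}\quad Let $k,l\in Q'$ have first coordinates $n,m$. Antisymmetry gives
\[\beta(k,l)=n\beta(t,l)-m\beta(t,k)+\beta(k-nt,l-mt),\]
and the last term has size at most $D^2\gamma^2/2\le\delta$. The function $\alpha_1(k):=k_1\beta(t,k)$ satisfies $d\alpha_1(k,l)=-n\beta(t,l)-m\beta(t,k)$. Define $s\in\bbR^D$ by $s\cdot k:=-2\beta(t,k)$ for all $k$. Then $s\cdot t=0$ and $|s|_\infty\le D$, so $(s,t)\in\Theta_D$, and
\[|\beta(k,l)+d\alpha_1(k,l)-m\,s\cdot k|\le\delta.\]
Since $k=[nt]$, this and~(\ref{eq:bilinear}) prove the proposition, with $\alpha(k_1):=\alpha_0(k)-\alpha_1(k)$ for $k\in Q$ and $\alpha:=0$ elsewhere. \qed

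\parskip 0pt

\end{document}
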